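\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHP}{Riemann--Hilbert problem}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\pk}{\mathrm{peak}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[A soliton in a gas, without steepest descent]{A soliton in a gas: a scalar equation, classical polynomials, and a short proof of the large time asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
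Girotti, Grava, Jenkins, McLaughlin and Minakov described the large time behaviour of a dense modified KdV soliton gas crossed by a trial soliton, and derived the kinetic equation for the mean velocity of that soliton. We give a short proof of these results. The gas is described by one scalar integral equation. From a single Legendre or Laguerre polynomial and a Cauchy integral we build the exact solution for a gas whose spectral function differs from the given one by a factor $1+O(t^{-1})$. Self-adjointness shows that this factor is harmless. The trial soliton is then added by an exact formula. The proof needs no lenses, no Airy or Bessel parametrices and no small-norm Riemann--Hilbert problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two solitons pass through one another unchanged, apart from a shift in position. A soliton that meets a great many others accumulates these shifts, and its mean velocity is altered. We study this effect for the focusing modified Korteweg--de Vries (mKdV) equation $q_t+6q^2q_x+q_{xxx}=0$, whose solitons and anti-solitons are
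\begin{equation}\label{soliton}
q=2\varsigma\kappa\sech\big(2\kappa(x-x_0-4\kappa^2t)\big),\qquad \kappa>0,\quad\varsigma=\pm1 .
\end{equation}

\medskip\noindent\textbf{Soliton gases and the kinetic equation.}
Zakharov \cite{Z} computed the change of velocity in a dilute gas, and El \cite{El} extended his equation to dense gases. Deterministic dense gases were constructed in \cite{DZZ}, and the large time behaviour of such a KdV gas was found in \cite{GGJM}. Girotti, Grava, Jenkins, McLaughlin and Minakov \cite{GGJMM} then sent a fast trial soliton through an mKdV gas. They showed that the solution is a soliton riding on a modulated elliptic wave, up to $O(t^{-1})$, and that the mean velocity of its peak solves the kinetic equation. These are the results we reprove.

\medskip\noindent\textbf{The steepest descent proof.}
The argument of \cite{GGJMM} applies the Deift--Zhou method \cite{DZ} to a $2\times2$ Riemann--Hilbert (RH) problem. It opens lenses, solves an outer matrix problem with poles, inserts an Airy or Bessel parametrix at each of four endpoints, and ends with a small-norm estimate. The later asymptotic analyses of such gases that we know of, for instance \cite{CFWYZ,MP,YGW}, use the same method. For orthogonal polynomials, Piorkowski \cite{P} has shown that within this method local parametrices can be traded for an a priori estimate.

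\medskip\noindent\textbf{An exact solution for a nearby gas.}
We perturb the data until the problem can be solved exactly. The argument rests on three observations.
\begin{enumerate}
\item The gas solves a scalar equation $(1+iA)\psi=1$ with $A$ self-adjoint. It is therefore stable under small relative changes of its spectral function, uniformly in $x$ and $t$.
\item One classical polynomial of high degree, composed with a conformal map, satisfies the jump condition exactly near the whole spectrum, endpoints included.
\item Its mismatch with the elliptic wave function is a scalar factor $1+O(t^{-1})$ on two loops. A Cauchy integral removes this factor, and the only cost is a small relative change of the spectral function.
\end{enumerate}

Several ingredients are borrowed. The scalar equation is of the dressing type used in \cite{DZZ}. For KdV, the associated Hankel operators and the uniform bounds of Lundina and Marchenko are discussed in \cite{R}. The Darboux transformation is classical \cite{MS}. The phase, Szeg\H{o} and theta functions of Section~\ref{sec:setup} are those of \cite{GGJM,GGJMM}, in scalar form. Replacing a weight by a nearby solvable one goes back to Bernstein and Szeg\H{o} \cite{Sz}. Mapping a problem onto a classical model is the comparison method of Liouville and Langer \cite{O}, used for random matrices in \cite{Sh}. Laguerre polynomials serve in \cite{BM} for a different purpose, the leading edge of an mKdV shock. We have not seen the combination of (1)--(3) elsewhere. No result of \cite{GGJMM} is used in the proofs.

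\section{Statement of the results}

Fix $0<\eta_1<\eta_2<\kappa$ and put $I=[\eta_1,\eta_2]$. Let $r$ be positive on $I$ and analytic in a neighbourhood of $I$, and let
\[
\chi=2\varsigma\kappa e^{-2\kappa x_0},\qquad \theta(\lambda)=\lambda x-4\lambda^3t,\qquad b(s)=\frac{\kappa-s}{\kappa+s}.
\]
The spectral variable of \cite{GGJMM} is $k=i\lambda$. Subscripts $\pm$ on a function of $\lambda$ denote boundary values from above and below.

\begin{RHP}[Gas and trial soliton]\label{rhp}
Find a $2\times2$ matrix $\mathbf X(\lambda)$, analytic off $\pm I$ except for simple poles at $\pm\kappa$, with at most logarithmic singularities at the endpoints and tending to the identity at infinity, such that for $s\in I$
\begin{gather*}
\mathbf X_+(s)=\mathbf X_-(s)\begin{pmatrix}1&0\\ ir(s)e^{2\theta(s)}&1\end{pmatrix},\qquad
\mathbf X_+(-s)=\mathbf X_-(-s)\begin{pmatrix}1&ir(s)e^{2\theta(s)}\\0&1\end{pmatrix},\\
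\Res_{\kappa}\mathbf X=\lim_{\lambda\to\kappa}\mathbf X\begin{pmatrix}0&0\\-\chi e^{2\theta(\kappa)}&0\end{pmatrix},\qquad
\Res_{-\kappa}\mathbf X=\lim_{\lambda\to-\kappa}\mathbf X\begin{pmatrix}0&-\chi e^{2\theta(\kappa)}\\0&0\end{pmatrix}.
\end{gather*}
\end{RHP}

The solution is unique by Liouville's theorem, and it is constructed in Section~\ref{sec:scalar}. The mKdV solution under study is $q=-2\lim_{\lambda\to\infty}\lambda\mathbf X_{12}$. We write $q[r]$ for the pure gas, that is, for the case $\chi=0$.

Let $K,E,\Pi$ be the complete elliptic integrals, and set
\[
W(m)=4(1-m)\frac{K(m)}{E(m)}+2(1+m),\qquad v_2=\eta_2^2\,W(\eta_1^2/\eta_2^2).
\]
For $4\eta_1^2<x/t<v_2$ define $\alpha\in(\eta_1,\eta_2)$ by the Whitham equation
\begin{equation}\label{whitham}
x/t=\alpha^2W(\eta_1^2/\alpha^2),
\end{equation}
and for $x/t\ge v_2$ put $\alpha=\eta_2$. From now on $K$ and $E$ are evaluated at $m=\eta_1^2/\alpha^2$, and
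\[
\Sigma=[\eta_1,\alpha],\quad m_1=\frac{4\alpha\eta_1}{(\alpha+\eta_1)^2},\quad v_\bg=2(\alpha^2+\eta_1^2),\quad X=x-v_\bg t .
\]
Let $R(\lambda)=\sqrt{(\lambda^2-\eta_1^2)(\lambda^2-\alpha^2)}\sim\lambda^2$ be cut along $\pm\Sigma$. The phase function and the density of solitons are
\begin{equation}\label{phi}
\phi(\lambda)=Xp(\lambda)-4t\lambda R(\lambda),\qquad p(\lambda)=\int_\alpha^\lambda\frac{s^2-\alpha^2(1-E/K)}{R(s)}\,ds,\qquad \rho=\frac i\pi\phi'_+\ \text{ on }\Sigma .
\end{equation}
Finally put $\Xi=2\phi(\kappa)-2\kappa x_0$ and
\[
\mathcal S_\varepsilon=\{(x,t):\ t>0,\ \ x/t\ge4\eta_1^2+\varepsilon,\ \ |x/t-v_2|\ge\varepsilon\}.
\]

\begin{theorem}[Large time asymptotics]\label{thm:main}
Equation \eqref{whitham} is uniquely solvable. For every $\varepsilon>0$ and either choice of sign,
\[
q=q_\bg^{(\pm)}+q_\sol^{(\pm)}+O(t^{-1}),\qquad
q_\bg^{(\pm)}=(\alpha+\eta_1)\dn\big((\alpha+\eta_1)(x-v_\bg t-x^{(\pm)}),m_1\big)
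\]
as $t\to\infty$, uniformly in $\mathcal S_\varepsilon$ and in $\chi$. The phases are given by
\begin{equation}\label{shift}
x^{(-)}=-\frac K\alpha-\frac1\pi\int_\Sigma\frac{\log r(s)}{|R(s)|}\,ds,\qquad x^{(+)}-x^{(-)}=2\int_\kappa^\infty\frac{ds}{R(s)} .
\end{equation}
The soliton term is the explicit function \eqref{qsol}. It satisfies $q_\sol^{(\pm)}=O(e^{\mp\Xi})$, so the background is $q_\bg^{(+)}$ ahead of the soliton and $q_\bg^{(-)}$ behind it. As $\kappa\to\infty$ at fixed $(x,t)$, the soliton term equals \eqref{soliton} up to $O(1)$.
\end{theorem}

\begin{theorem}[Motion of the peak]\label{thm:peak}
There is $\tilde\kappa$, depending only on $\eta_2$, such that for $\kappa>\tilde\kappa$, $\chi>0$ and all $t\ge0$ the function $q(\cdot,t)$ has a unique global maximum point $x_\pk(t)$. This point is a smooth, strictly increasing function of $t$. Let $t_1=-x_0/(4\kappa^2-4\eta_1^2)$, fix $\varepsilon>0$, and let $x_0\to-\infty$.
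\begin{enumerate}
\item[(i)] For $t\le(1-\varepsilon)t_1$ we have $x_\pk(t)=x_0+4\kappa^2t+O(e^{-c|x_0|})$ with $c>0$.
\item[(ii)] For $t\ge(1+\varepsilon)t_1$ and $|x_\pk(t)/t-v_2|\ge\varepsilon$,
\[
\dot x_\pk=-\frac{2\phi_t(\kappa)+\partial_t\Lambda}{2\phi_x(\kappa)+\partial_x\Lambda}\bigg|_{x=x_\pk}+O(t^{-1}),
\]
where $\Lambda$, defined in \eqref{Lambda}, has period $2K/\alpha$ in $X$ at fixed $\alpha$.
\item[(iii)] For such $t$, let $T$ be the time in which the peak crosses one period of the background. Then $(x_\pk(t+T)-x_\pk(t))/T=\bar v+O(t^{-1})$, where
\[
\bar v=-\frac{\phi_t(\kappa)}{\phi_x(\kappa)}=v_\bg+\frac{4\kappa^2K}{\Pi(\eta_1^2/\kappa^2,m)} .
\]
With $v_{\rm group}=-\rho_t/\rho_x$, this velocity solves the kinetic equation
\begin{equation}\label{kinetic}
\bar v=4\kappa^2+\frac1\kappa\int_{\eta_1}^\alpha\log\frac{\kappa-s}{\kappa+s}\,\big(v_{\rm group}(s)-\bar v\big)\rho_x(s)\,ds .
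\end{equation}
\end{enumerate}
The same statements hold, with a different $\Lambda$, for the maximum point $x^*(t)$ of $q+q[rb]$.
\end{theorem}

\begin{remark}
These are Theorems 2.4 and 2.7 of \cite{GGJMM} (arXiv numbering), where $\kappa$ is called $\kappa_0$ and $\varphi(i\lambda)=i\phi(\lambda)$. The wording differs in three respects.

(a) Our $O(t^{-1})$ estimates omit the ray $x=v_2t$, and we prove no asymptotics there. The statements of \cite{GGJMM} do not mention this restriction, but its proof has it too: the Airy parametrix requires $x/t<v_2$, and the Bessel parametrix at $\eta_2$ requires $x/t>v_2$. We do not expect the rate $t^{-1}$ on this ray. For the analogous Ablowitz--Ladik gas the rate obtained there is $t^{-1/3}$ \cite{CFWYZ}.

(b) The velocity formula of \cite{GGJMM} is derived for $x^*$, which is identified there with $x_\pk$ up to $O(t^{-1})$. The two points differ by more than that (Remark~\ref{rem:star}), so we treat both. Also, (i) is written there without its exponentially small error.

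(c) Formula \eqref{shift} agrees with the shift and with the computation of $q_\bg$ in \cite{GGJMM}. The closed form printed there for $x^{(\pm)}$ has the opposite sign in front of the integral. Our sign is forced, because replacing $r$ by $re^{2cs}$ replaces $x$ by $x+c$ in $q[r]$.
\end{remark}

\noindent\textbf{Outline of the paper.}
Section~\ref{sec:scalar} proves stability for the scalar equation and adds the trial soliton. Section~\ref{sec:setup} writes down the elliptic wave function. Section~\ref{sec:model} constructs the nearby gas and proves Theorem~\ref{thm:main}. Section~\ref{sec:peak} proves Theorem~\ref{thm:peak}.

\section{The scalar equation and the trial soliton}\label{sec:scalar}

Write $f^*(\lambda)=\overline{f(\bar\lambda)}$ and $\check f(\lambda)=f(-\lambda)$. For a complex measure $\mu$ with compact support in $(0,\infty)$, consider the equation
\begin{equation}\label{eq}
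\psi(\lambda)=1-i\int\frac{\psi(s)\,d\mu(s)}{\lambda+s},\qquad\text{and set}\quad a=\lim_{\lambda\to\infty}\lambda(\psi(\lambda)-1).
\end{equation}
Our measure is $d\mu=e^{2\theta}\big(\frac1{2\pi}r\,ds+\chi\,\delta_\kappa\big)$, and we call $\Psi=e^\theta\psi$ the wave function. By the Sokhotski--Plemelj formula, \eqref{eq} is then equivalent to the following conditions. The function $\psi$ is analytic off $-I$ apart from a simple pole at $-\kappa$, has at most logarithmic singularities at the endpoints, tends to $1$ at infinity, and
\begin{equation}\label{jump}
\check\Psi_+-\check\Psi_-=r\Psi\ \text{ on }I,\qquad\Res_{-\kappa}\Psi=-i\chi\Psi(\kappa).
\end{equation}
If $\psi=u+iv$ with $u=u^*$ and $v=v^*$, then
$\left(\begin{smallmatrix}\check u&v\\-\check v&u\end{smallmatrix}\right)$ solves RH problem~\ref{rhp}. Hence
\[
q=-2\Im a .
\]
As with $q[r]$, the notation $\psi[r]$, $\Psi[r]$, $a[r]$ refers to the pure gas.

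\subsection{Uniform bounds and stability}
Let $\psi_1,\psi_2$ solve \eqref{eq} for measures $\mu_1,\mu_2$. Multiplying the two equations and using
$\frac1{(s+\lambda)(s'-\lambda)}=\frac1{s+s'}\big(\frac1{s+\lambda}+\frac1{s'-\lambda}\big)$, we get
\begin{equation}\label{product}
\psi_1(\lambda)\psi_2(-\lambda)=1-i\int\frac{\psi_1\psi_2\,d\mu_1}{s+\lambda}-i\int\frac{\psi_1\psi_2\,d\mu_2}{s-\lambda}.
\end{equation}
In the next two lemmas $\mu$ is any finite positive measure on $I$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

\begin{lemma}\label{lem:bound}
Equation \eqref{eq} has a unique solution, and $-\Im a=\|\psi\|^2\le\eta_2$. For $\lambda>\eta_2$,
\[
\psi(\lambda)\overline{\psi(-\lambda)}=1-i\lambda M,\qquad|\psi(\lambda)\psi(-\lambda)-1|\le\eta_2M,\qquad\text{where}\quad0\le M\le\frac{2\eta_2}{\lambda^2-\eta_2^2}.
\]
\end{lemma}

\begin{proof}
On $I$ the equation reads $(1+iA)\psi=1$, where $A$ is the self-adjoint operator on $L^2(\mu)$ with kernel $1/(s+s')$. So it is uniquely solvable, and $\|(1+iA)^{-1}\|\le1$. Pairing it with $\psi$ and taking real parts gives $\|\psi\|^2=-\Im a$.

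The function $\psi^*$ solves \eqref{eq} for $-\mu$. Applying \eqref{product} to the pairs $(\psi,\psi^*)$ and $(\psi,\psi)$ gives the two relations, with $M=2\int|\psi|^2(\lambda^2-s^2)^{-1}d\mu$. The two products have the same modulus, so $1+\lambda^2M^2\le(1+\eta_2M)^2$. This is the bound on $M$. Letting $\lambda\to\infty$ in it gives $\|\psi\|^2\le\eta_2$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
For complex $h$ with $\|h\|_\infty\le\frac14$, equation \eqref{eq} for the measure $e^h\mu$ has a unique solution $\psi_h$, which is holomorphic in $h$. If $\|h\|_\infty,\|h'\|_\infty\le\frac18$ and $\lambda$ is real with $|\lambda|>\eta_2$, then
\[
\Big|\frac{\psi_h(\lambda)-\psi_{h'}(\lambda)}{\psi(\lambda)}\Big|\le\frac{C\|h-h'\|_\infty}{|\lambda|-\eta_2},\qquad|a_h-a_{h'}|\le C\|h-h'\|_\infty ,
\]
where $C$ depends only on $\eta_2$.
\end{lemma}

\begin{proof}
The function $f=e^h\psi_h$ must solve $(1+iA+(e^{-h}-1))f=1$. Since $|e^{-h}-1|\le\frac13$, a Neumann series gives existence, uniqueness, holomorphy and $\|f\|\le\frac32\|\psi\|$. By Lemma~\ref{lem:bound}, $\int|e^h-1|\,|\psi_h\psi|\,d\mu\le C\|h\|_\infty$. Applying \eqref{product} at $\pm\lambda$ to the pairs $(\psi_h,\psi)$ and $(\psi_h,\psi^*)$, we therefore get
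\[
\psi_h\check\psi-\check\psi_h\psi=e_1,\qquad\psi_h\check\psi^*+\check\psi_h\psi^*=2+e_2,\qquad|e_j|\le\frac{C\|h\|_\infty}{|\lambda|-\eta_2}.
\]
For $h=0$ the second relation is $\psi\check\psi^*+\check\psi\psi^*=2$. Eliminating $\check\psi_h$ gives $2\psi_h=(2+e_2)\psi+e_1\psi^*$. As $|\psi^*|=|\psi|$ for real $\lambda$, this proves the first bound for $h'=0$ and $\|h\|_\infty\le\frac14$. The general case follows from Cauchy's inequality, and the second bound follows by letting $\lambda\to\infty$.
\end{proof}

A small complex shift of $(x,t)$ multiplies the measure of the gas by such a factor $e^h$. So Cauchy's inequality also gives, for large $\kappa$ and every derivative $\partial$ of positive order in $(x,t)$,
\begin{equation}\label{derivs}
\partial q[r]=O(1),\qquad\partial\log\psi[r](\pm\kappa)=O(\kappa^{-1}).
\end{equation}
The constants depend only on $\eta_2$ and on the order of $\partial$.

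\subsection{Adding the trial soliton}
The full solution is an explicit function of the gas with spectral function $rb$.

\begin{prop}\label{prop:darboux}
Let $\Psi=\Psi[rb]$, $\beta_\pm=\arg\Psi(\pm\kappa)$ and $Y=-2\kappa x_0+\log|\Psi(\kappa)/\Psi(-\kappa)|$. Then
\begin{equation}\label{exact}
q=2\kappa\mathcal F(Y,\beta)-q[rb],\qquad
\mathcal F(Y,\beta)=\frac{2\varsigma\cos(\beta_++\beta_-)+e^{-Y}\sin2\beta_--e^{Y}\sin2\beta_+}{2\cosh Y-2\varsigma\sin(\beta_+-\beta_-)} .
\end{equation}
Setting $Y=-\infty$ or $Y=+\infty$ in this formula gives $q[r]$ or $q[rb^2]$ respectively.
\end{prop}

\begin{proof}
Put $Z=\Psi(-\kappa)+\frac{i\chi}{2\kappa}\Psi(\kappa)$. It is nonzero because $\Re\big(\Psi(\kappa)\overline{\Psi(-\kappa)}\big)=1$. Both $\Psi$ and $\lambda\Psi^*$ satisfy the jump relation in \eqref{jump} with $rb$ in place of $r$, and hence so does
\[
\mathcal P=\lambda\Psi^*+\kappa(\bar Z/Z)\Psi .
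\]
Therefore $\mathcal P/(\lambda+\kappa)$ satisfies it with $r$. The residue condition holds because $\mathcal P(-\kappa)+\frac{i\chi}{2\kappa}\mathcal P(\kappa)=-\kappa\bar Z+\kappa\bar Z=0$. So $\mathcal P/(\lambda+\kappa)$ is the wave function of the full problem, and $a=\overline{a[rb]}+\kappa(\bar Z/Z-1)$. This gives \eqref{exact}, since $\mathcal F=\Im(Z/\bar Z)$.

The case $Y=-\infty$ is $\chi=0$. For $Y=+\infty$ take $Z=i\Psi(\kappa)$. Then $\mathcal P(\kappa)=0$ and $\mathcal P/(\lambda-\kappa)=\Psi[rb^2]$.
\end{proof}

\section{Setup of the asymptotic analysis}\label{sec:setup}

\subsection{The phase function}
Put $\omega=\pi\alpha/(2K)$. We have $R_\pm=\pm i|R|$ on $\Sigma$ and $R<0$ on the gap $(-\eta_1,\eta_1)$. The constant in \eqref{phi} makes the integral of $p'$ over $(0,\eta_1)$ vanish. Hence $p$ is odd and analytic off $[-\alpha,\alpha]$, with $p=\lambda+O(\lambda^{-1})$. Legendre's relation \cite[\S19.7]{DLMF} gives $p_\pm(\eta_1)=\pm i\omega$, so that
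\begin{equation}\label{pjump}
p_++p_-=0\ \text{ on }\Sigma,\qquad p_+-p_-=2i\omega\ \text{ on the gap}.
\end{equation}
It follows that $\phi$ is odd, $\phi=\theta+O(\lambda^{-1})$, and $\phi_+(\eta_1)=i\pi\mathcal N$, where $\mathcal N=\omega X/\pi=\int_\Sigma\rho$.

\begin{lemma}\label{lem:sign}
The right side of \eqref{whitham} increases strictly with $\alpha$, starting from $4\eta_1^2$. For $\alpha=\alpha(x/t)$ the polynomial $Q=R\phi'$ is positive on $[\eta_1,\alpha)$. In the \emph{hard case} $x/t>v_2$ we also have $Q(\alpha)>0$. In the \emph{soft case} $x/t<v_2$ it has a simple zero at $\alpha$ and is negative on $(\alpha,\infty)$.
\end{lemma}

\begin{proof}
$Q$ is a quadratic in $\lambda^2$ with leading coefficient $-12t$. It has a zero $s_0\in(0,\eta_1)$, since $\int_0^{\eta_1}Q/R=0$. By \eqref{phi}, $Q(\alpha)=\alpha^2(E/K)(x-t\alpha^2W(m))$. Concavity in $\lambda^2$ now gives all the signs.

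If $x/t=\alpha^2W(m)$, then $Q=-12t(\lambda^2-\alpha^2)(\lambda^2-s_0^2)$. Comparing with $\phi'=x-12t\lambda^2+O(\lambda^{-2})$ gives $\alpha^2W(m)=6(\alpha^2-\eta_1^2)+12s_0^2$. Here $s_0^2$ is the mean of $s^2$ on $(0,\eta_1)$ for the weight $\sqrt{(\alpha^2-s^2)/(\eta_1^2-s^2)}$. This mean is $\eta_1^2/3$ at $\alpha=\eta_1$. It increases with $\alpha$, because the logarithmic $\alpha$-derivative of the weight increases with $s$.
\end{proof}

On $\mathcal S_\varepsilon$ the function $\phi/x$ depends continuously on $t/x$. We let this ratio range over the closure of its values, a compact set; the conclusions of the lemma persist at $t/x=0$. All choices below are uniform for this reason. In particular $\mathcal N\asymp x$.

\subsection{The elliptic wave function}
Let $\tau=iK(1-m)/K$, and let $\vartheta_j(\cdot)=\vartheta_j(\cdot\,|\,\tau)$ be the theta functions of \cite[\S20.2]{DLMF}. Define
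\[
\zeta(\lambda)=\omega\int_\lambda^\infty\frac{ds}{R(s)},\qquad
S(\lambda)=-\frac{\lambda R(\lambda)}\pi\int_\Sigma\frac{\log r(s)\,ds}{(\lambda^2-s^2)|R(s)|},\qquad
x_r=\frac1\pi\int_\Sigma\frac{\log r}{|R|}\,ds .
\]
Both functions are odd. The elliptic integral $\zeta$ maps $\mathbb C\setminus[-\alpha,\alpha]$ injectively into the period rectangle centred at $0$ with sides $\pi$ and $\pi\tau$. It satisfies $\zeta_++\zeta_-=\pi$ on $\Sigma$ and $\zeta_--\zeta_+=\pi\tau$ on the gap. The function $S$ is analytic off $\pm\Sigma$ and bounded near $\Sigma$, with $S_++S_-=-\log r$ on $\Sigma$ and $S=-x_r\lambda+O(\lambda^{-1})$ at infinity.

With $\sqrt R\sim\lambda$ cut along $[-\alpha,\alpha]$, put
\begin{equation}\label{Psi0}
\Psi^0[r]=e^{\phi+S+x_rp}\,\frac{\omega\,\vartheta_1'(0)}{\sqrt R\,\vartheta_3(w)}\,\Theta(\zeta),\qquad
\Theta(\zeta)=e^{-i\zeta/2}\frac{\vartheta_3(\zeta-w)}{\vartheta_1(\zeta)},\qquad w=\omega(X+x_r)+\frac{\pi\tau}4 .
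\end{equation}
The zeros of $\vartheta_3$ are the points congruent to $(\pi+\pi\tau)/2$, so $\vartheta_3(w)\ne0$ when $X$ is real or nearly real. At fixed $\alpha$, the function $e^{-\phi}\Psi^0$ depends on $(x,t)$ only through $X$, with period $\pi/\omega=2K/\alpha$.

\begin{lemma}\label{lem:outer}
$\Psi^0$ is analytic off $\pm\Sigma$, it satisfies $e^{-\theta}\Psi^0=1+a^0/\lambda+O(\lambda^{-2})$, and
\begin{equation}\label{outerjump}
\check\Psi^0_\pm=\pm r\,\Psi^0_\mp\quad\text{on }\Sigma .
\end{equation}
For real $x$ and $t$, $\ -2\Im a^0=(\alpha+\eta_1)\dn\big((\alpha+\eta_1)(X+x_r+K/\alpha),m_1\big)$.
\end{lemma}

\begin{proof}
The quasi-periodicity of the theta functions gives
\[
\Theta(\zeta+\pi\tau)=-e^{2i\omega(X+x_r)}\Theta(\zeta),\qquad\Theta(\zeta-\pi)=-i\Theta(\zeta).
\]
On the gap $\sqrt R$ changes sign, so the first relation and \eqref{pjump} show that $\Psi^0$ has no jump there. On $\Sigma$ we have $-\zeta_\pm=\zeta_\mp-\pi$ and $1/\sqrt R_\pm=\mp i/\sqrt R_\mp$. As $\sqrt R$ is odd, the second relation gives \eqref{outerjump}.

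At infinity $\zeta=\omega/\lambda+O(\lambda^{-3})$, and $\phi+S+x_rp-\theta$ is $O(\lambda^{-1})$ and real on the real axis. This gives the expansion, and
\[
-2\Im a^0=\omega\Big(1+2\Im\frac{\vartheta_3'(w)}{\vartheta_3(w)}\Big)=\omega\sum_{n\in\mathbb Z}\frac{(-1)^ne^{2in\omega(X+x_r)}}{\cosh(n\pi|\tau|/2)} .
\]
Here we used $\vartheta_3'(w)/\vartheta_3(w)=2\sum_{n\ge1}(-1)^n\sin(2nw)/\sinh(n\pi|\tau|)$ \cite[\S20.5]{DLMF}. Landen's transformation gives $K_1:=K(m_1)=(1+\eta_1/\alpha)K$ and $K(1-m_1)/K_1=|\tau|/2$ \cite[\S19.8]{DLMF}. So the claim follows from the Fourier series $\dn(u,m_1)=\frac\pi{2K_1}\sum_{n\in\mathbb Z}e^{in\pi u/K_1}/\cosh(n\pi|\tau|/2)$ \cite[\S22.11]{DLMF}.
\end{proof}

\section{The polynomial model and proof of Theorem~\ref{thm:main}}\label{sec:model}

\subsection{Legendre and Laguerre polynomials}
Let $N=n+\frac12$ with $n\in\mathbb N$, and let $\gamma(\xi)=\sqrt{\xi(\xi-1)}\sim\xi$. With $P_n$ and $L_n$ the Legendre and Laguerre polynomials, we use the following data.
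\[
\begin{array}{l|ccccc}
 &y(\xi)&J&\sigma(\xi)&\nu&\Phi(\xi)\\ \hline
\text{hard}&\sqrt{4\pi N}\,P_n(2\xi-1)&[0,1]&\xi(\xi-1)&0&\log(2\xi-1+2\gamma)\\
\text{soft}&(-1)^n\sqrt{8\pi N}\,e^{-2N\xi}L_n(4N\xi)&[0,\infty)&-\xi/2&2N&\log(2\xi-1+2\gamma)-2\gamma
\end{array}
\]
In both cases $\Phi'=\gamma/\sigma$, $\Phi(1)=0$, $\Phi_+(0)=i\pi$ and $\int_Jy^2=2\pi$. The classical differential equations \cite{Sz} read
\begin{equation}\label{ode}
(\sigma y')'=(N^2\gamma^2/\sigma-\epsilon)\,y,\qquad\epsilon=\tfrac14\ \text{(hard)},\quad\epsilon=0\ \text{(soft)}.
\end{equation}
The zeros $\xi_j$ of $y$ lie in $(0,1)$. (In the soft case, a zero $\xi_j\ge1$ is ruled out by multiplying \eqref{ode} by $y$ and integrating over $(\xi_j,\infty)$.) Put
\[
z(\xi)=\frac1{2\pi i}\int_J\frac{e^{\nu(\xi-s)}y(s)}{s-\xi}\,ds,\qquad y^0=\gamma^{-1/2}e^{N\Phi},\qquad z^0=i\gamma^{-1/2}e^{-N\Phi}.
\]
Since $N$ is a half-integer, $y^0$ and $z^0$ are analytic off $[0,1]$. Moreover
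\begin{equation}\label{modeljump}
z_+-z_-=y\ \text{ on }J,\qquad z^0_\pm=\pm y^0_\mp\ \text{ on }(0,1).
\end{equation}
We need the classical asymptotics of $y$ and $z$ only away from $[0,1]$, where they have a short proof.

\begin{lemma}\label{lem:poly}
Uniformly on compact subsets of $\mathbb C\setminus[0,1]$, including boundary values on $(1,\infty)$, each of the following ratios is $1+O(N^{-1})$:
\[
\frac y{y^0},\qquad\frac{\sigma y'}{N\gamma y^0},\qquad\frac z{z^0},\qquad-\frac{\sigma z'}{N\gamma z^0}.
\]
\end{lemma}

\begin{proof}
The function $U=\sigma y'/(Ny)=\frac\sigma N\big(\sum_j(\xi-\xi_j)^{-1}-\nu\big)$ is locally bounded off $[0,1]$, uniformly in $N$, and hence so is $U'$. By \eqref{ode},
\[
U^2+\sigma U'/N=\gamma^2+O(N^{-2}).
\]
Since $U(2)>0$, this gives first $U=\gamma+O(N^{-1})$, and then $U=\gamma-\sigma\gamma'/(2N\gamma)+O(N^{-2})$. The latter says that $(\log(y/y^0))'=O(N^{-1})$. Now $y/y^0$ is analytic and nonzero at infinity, so by the maximum principle this derivative is $O(N^{-1}\xi^{-2})$ for $|\xi|\ge2$. The value of $y/y^0$ at infinity is $\sqrt{\pi N}\,4^{-n}\binom{2n}n$ in the hard case and $\sqrt{2\pi}\,N^Ne^{-N}/n!$ in the soft case. Both are $1+O(N^{-1})$ by Stirling's formula. This settles the first two ratios.

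By orthogonality, $yz=iG$ with $G(\xi)=\frac1{2\pi}\int_Jy(s)^2(\xi-s)^{-1}ds$. Being the Stieltjes transform of a probability measure, $G$ is locally bounded off $J$. In the soft case $y$ is exponentially small near compact subsets of $(1,\infty)$. Deforming $J$ there shows that $G$ and $G'$ remain bounded up to that ray.

The Wronskian $\sigma(yz'-y'z)=i(\sigma G'-2NUG)$ has no jump across $J$, by \eqref{modeljump}. It has at most logarithmic singularities at the endpoints, and it tends to $-2Ni$ at infinity. So it equals $-2Ni$, and
\[
UG=1+\sigma G'/(2N)=1+O(N^{-1}).
\]
The last two ratios are now settled by $z=iG/y$ and $\sigma z'/N=i(UG-2)/y$.
\end{proof}

\subsection{The conformal map}
In the hard case let $I'=I$. In the soft case let $I'=[\eta_1,\eta_2']$, with $\eta_2'>\eta_2$ so close to $\eta_2$ that $r$ is analytic and nonzero near $I'$.

\begin{lemma}\label{lem:map}
There is a conformal map $\xi$ of a neighbourhood $V$ of $I'$, real and increasing on the real axis, with $\xi(\eta_1)=0$, $\xi(\alpha)=1$ and $\phi=\mathcal N\,\Phi\circ\xi$.
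\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sign}, $-i\phi_+/\mathcal N$ decreases from $\pi$ to $0$ along $\Sigma$, as does $-i\Phi_+$ along $[0,1]$. In the soft case $\phi$ and $\Phi$ decrease from $0$ to $-\infty$ to the right of $\alpha$ and $1$. This defines an increasing function $\xi$ on $I'$, which is analytic with $\xi'>0$ away from $\eta_1$ and $\alpha$.

The same is true at $\eta_1$, because $(\phi/\mathcal N-i\pi)^2$ and $(\Phi-i\pi)^2$, continued from the upper half-plane, are local coordinates at $\eta_1$ and $0$. At $\alpha$ and $1$ use $\phi^2$ and $\Phi^2$ in the hard case, and $(-\phi)^{2/3}$ and $(-\Phi)^{2/3}$ in the soft case. So $\xi$ is conformal in a thin neighbourhood of $I'$, and the identity extends by analytic continuation.
\end{proof}

\subsection{An exact solution for a nearby gas}
The next proposition is the core of the paper.

\begin{prop}\label{prop:gas}
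Fix $\varepsilon,\ell>0$. Let $(x,t)\in\mathcal S_\varepsilon$, and freeze $\alpha=\alpha(x/t)$ in \eqref{Psi0}. Then on the disc of radius $\ell$ about $(x,t)$ the functions
\[
a^0[r]-a[r],\qquad\frac{\Psi^0[r](\pm\kappa)}{\Psi[r](\pm\kappa)}-1
\]
and each of their derivatives in space and time are $O(x^{-1})$ as $x\to\infty$.
\end{prop}

\begin{proof}
We evaluate $\Psi$ and $\Psi^0$ at a point $(x',t')$ in a small fixed complex neighbourhood of the disc. By Cauchy's inequality it suffices to bound the functions themselves there. The number $\mathcal N$ and the map $\xi$ are those of $(x,t)$, and $N\asymp x$ is a half-integer nearest to $\mathcal N$. The functions $y,z,y^0,z^0,\gamma,\sigma,\Phi$ and the derivatives $y',z'$ are evaluated at $\xi(\lambda)$.

\smallskip\noindent\emph{Step 1: two analytic amplitudes.}
On $V\setminus\Sigma$ set
\[
F=\Psi^0/y^0,\qquad\hat F=\check\Psi^0/(rz^0).
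\]
These functions are uniformly bounded, because $\phi(\lambda;x',t')-N\Phi=O(1)$ and $|\gamma|\asymp|R|$. By \eqref{outerjump} and \eqref{modeljump}, $\hat F_\pm=F_\mp$ on $\Sigma$. Hence $B_1=(F+\hat F)/2$ and $B_2=(F-\hat F)/(2\gamma)$ have no jump, and their singularities at $\eta_1$ and $\alpha$ are removable. They are analytic in $V$, uniformly bounded by the maximum principle, and
\[
F=B_1+\gamma B_2,\qquad\hat F=B_1-\gamma B_2 .
\]

\smallskip\noindent\emph{Step 2: the inner solution.}
Define $\Psi^\inn$ near $I$ and near $-I$ by
\[
\Psi^\inn=B_1y+B_2\frac{\sigma y'}N,\qquad
\check\Psi^\inn=r\Big(B_1z+B_2\frac{\sigma z'}N\Big)-\frac1{2\pi i}\int_{I'\setminus I}\frac{r(s)\Psi^\inn(s)}{s-\lambda}\,ds .
\]
The integral is absent in the hard case. In the soft case it cancels the jump to the right of $\eta_2$. Thus, near $I$, the first function is analytic, and the second is analytic off $I$ with at most logarithmic singularities. By \eqref{modeljump},
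\[
\check\Psi^\inn_+-\check\Psi^\inn_-=r\Psi^\inn\quad\text{on }I .
\]

Let $\Gamma\subset V$ be a fixed small loop around $I$, with $0$, $\kappa$ and (in the soft case) $\eta_2'$ outside it. In the soft case $\Re\Phi\le-2c<0$ in a neighbourhood of $[\eta_2,\eta_2']$, so the integral is $O(e^{-2cN})$ on $\Gamma$. Since $\Re\Phi\le0$ on $I$, we can choose $\Gamma$ so that $\Re\Phi\le c$ on it. The integral is then exponentially small compared with $z^0$. In both cases Lemma~\ref{lem:poly} gives
\[
\Psi^\inn=y^0\big(F+O(N^{-1})\big),\qquad\check\Psi^\inn=rz^0\big(\hat F+O(N^{-1})\big)\qquad\text{on }\Gamma .
\]

The functions $F$ and $\hat F$ vanish only where $\vartheta_3(\pm\zeta-w)=0$, and $\vartheta_3$ has a single zero modulo periods. Fix two disjoint loops as above. For each $(x',t')$, one of them and its reflection stay a fixed distance from this zero in the $\zeta$ variable. Take that loop as $\Gamma$. Then $|F|$ and $|\hat F|$ are bounded below on it, so
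\[
\Psi^0/\Psi^\inn=1+O(N^{-1})\quad\text{on }\Gamma\cup-\Gamma .
\]

\smallskip\noindent\emph{Step 3: gluing.}
With both loops oriented counterclockwise and the principal logarithm, put
\[
H(\lambda)=\frac1{2\pi i}\oint_{\Gamma\cup-\Gamma}\log\frac{\Psi^0(s)}{\Psi^\inn(s)}\,\frac{ds}{s-\lambda},\qquad
\widetilde\Psi=\begin{cases}e^H\Psi^\inn&\text{inside the loops},\\ e^H\Psi^0&\text{outside}.\end{cases}
\]
By the Sokhotski--Plemelj formula, $\widetilde\Psi$ has no jump on the loops. So $e^{-\theta}\widetilde\Psi$ is analytic off $-I$ and tends to $1$ at infinity. It has at most logarithmic singularities, and $\widetilde\Psi$ satisfies the jump relation in \eqref{jump} with $r$ replaced by $re^h$, where $h(s)=H(-s)-H(s)$. In other words,
\[
\widetilde\Psi=\Psi[re^h]\quad\text{exactly}.
\]
We have $H=O(N^{-1})$ on $\pm I$ and at $\pm\kappa$, and $H=O(N^{-1}\lambda^{-1})$ at infinity. Therefore
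\[
\|h\|_\infty=O(N^{-1}),\qquad a[re^h]=a^0+O(N^{-1}),\qquad\Psi[re^h](\pm\kappa)=\Psi^0(\pm\kappa)\big(1+O(N^{-1})\big).
\]

\smallskip\noindent\emph{Step 4: stability.}
Let $\mu$ be the positive measure of the gas at $(\Re x',\Re t')$. At $(x',t')$ the measures of the gases $r$ and $re^h$ are $e^{h_1}\mu$ and $e^{h_1+h}\mu$, where $h_1$ is as small as we please if the complex neighbourhood is thin. By Lemma~\ref{lem:stab}, $a[re^h]=a[r]+O(N^{-1})$ and $\Psi[re^h](\pm\kappa)=\Psi[r](\pm\kappa)(1+O(N^{-1}))$. With Step 3, this proves the proposition.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
The Whitham equation was solved in Lemma~\ref{lem:sign}. Put $q^{(-)}=q[r]$ and $q^{(+)}=q[rb^2]$. Proposition~\ref{prop:darboux} gives the exact decomposition
\[
q=q^{(\pm)}+2\kappa\big(\mathcal F(Y,\beta)-\mathcal F(\pm\infty,\beta)\big).
\]
Proposition~\ref{prop:gas} applies to each of $r$, $rb$ and $rb^2$. Together with Lemma~\ref{lem:outer} it gives $q^{(\pm)}=q^{(\pm)}_\bg+O(t^{-1})$, with $x^{(-)}=-K/\alpha-x_r$ and
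\[
x^{(+)}-x^{(-)}=\frac2\pi\int_\Sigma\log\frac{\kappa+s}{\kappa-s}\,\frac{ds}{|R(s)|}.
\]
The right side vanishes at $\kappa=\infty$ and has $\kappa$-derivative $-2/R(\kappa)$. This proves \eqref{shift}.

Define $Y^0$ and $\beta^0_\pm$ as in Proposition~\ref{prop:darboux}, with the explicit function $\Psi^0[rb]$ in place of $\Psi[rb]$, and set
\begin{equation}\label{qsol}
q_\sol^{(\pm)}=2\kappa\big(\mathcal F(Y^0,\beta^0)-\mathcal F(\pm\infty,\beta^0)\big).
\end{equation}
By Proposition~\ref{prop:gas}, $Y-Y^0$ and $\beta-\beta^0$ are $O(t^{-1})$, independently of $\chi$. By Lemma~\ref{lem:bound}, $|\sin(\beta_+-\beta_-)|$ stays below a constant less than $1$. In that range $\mathcal F$ has bounded first derivatives, uniformly in $Y$. This proves the expansion of $q$.

Since $Y^0=\Xi+O(1)$, formula \eqref{exact} gives $q_\sol^{(\pm)}=O(e^{\mp\Xi})$. Finally, as $\kappa\to\infty$ we have $\Psi^0[rb](\pm\kappa)=e^{\pm\theta(\kappa)}(1+O(\kappa^{-1}))$. As $\mathcal F(Y,0)=\varsigma\sech Y$, the function \eqref{qsol} then equals \eqref{soliton} up to $O(1)$. \qed

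\begin{remark}
The proof of Proposition~\ref{prop:darboux} also applies to $\Psi^0$, because $\lambda\Psi^{0*}$ satisfies \eqref{outerjump}. So $q_\bg^{(\pm)}+q_\sol^{(\pm)}$ is the potential of the problem with the jump \eqref{outerjump} and the residue condition in \eqref{jump}. In matrix form this is the outer model problem of \cite[Section~5.1]{GGJMM}, before conjugation, and its solution is unique. Hence \eqref{qsol} is the function $q_\sol$ of that paper.
\end{remark}

\section{The motion of the peak and proof of Theorem~\ref{thm:peak}}\label{sec:peak}

\subsection{The kinetic equation}
We first check that $\alpha$ may be held fixed when differentiating $\phi$ in $x$ or $t$. This is clear in the hard case. In the soft case $Q(\alpha)=0$, so $\partial_\alpha\phi'$ is a polynomial divided by $R$. It is $O(\lambda^{-2})$ and integrates to zero over $(0,\eta_1)$, so it vanishes. Hence $\partial_\alpha\phi=0$, and the same holds for $\rho$ and for the phase $\omega X$. Any other dependence on $\alpha$ changes first derivatives only by $O(t^{-1})$.

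Thus $\phi_x=p$ and $\phi_t=-v_\bg p-4\lambda R$. By \eqref{pjump}, $p/R$ is the Cauchy integral of its jump on the gap:
\[
\frac{p(\kappa)}{R(\kappa)}=\frac\omega\pi\int_{-\eta_1}^{\eta_1}\frac{ds}{(\kappa-s)|R(s)|}=\frac{\Pi(\eta_1^2/\kappa^2,m)}{\kappa K}.
\]
This gives the formula for $\bar v=-\phi_t(\kappa)/\phi_x(\kappa)$. In the same way $\phi'-\theta'$ is the Cauchy integral of its jumps on $\pm\Sigma$, so
\[
\phi(\kappa)=\kappa x-4\kappa^3t+\int_\Sigma\log\frac{\kappa-s}{\kappa+s}\,\rho(s)\,ds .
\]
The operator $\partial_t+\bar v\partial_x$ annihilates the left side. Applying it to the right side gives \eqref{kinetic}.

\subsection{Locating the peak}
Let $\varsigma=1$ and let $\kappa$ be large. In this subsection all constants depend only on $\eta_2$. By Lemma~\ref{lem:bound}, both $\beta_++\beta_-$ and $\beta_+-\beta_-$ are $O(\kappa^{-1})$ modulo $2\pi$. Adding $\pi$ to both angles does not change $\mathcal F$, so we may assume $\beta_\pm=O(\kappa^{-1})$. Then \eqref{exact} and \eqref{derivs} give
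\[
\frac q{2\kappa}=\sech Y+O(\kappa^{-1}),\qquad Y_x=2\kappa+O(\kappa^{-1}),\qquad Y_t=-8\kappa^3+O(\kappa^{-1}).
\]
So $q(\cdot,t)$ attains its supremum, and does so only where $Y$ is small.

Differentiating \eqref{exact} shows that $q_x/(4\kappa^2)$ is a fixed smooth function of $Y$ and of the vector
\[
\mathbf b=\Big(\beta_\pm,\ \frac{\partial_x\beta_\pm}{2\kappa},\ \frac{Y_x}{2\kappa}-1,\ \frac{\partial_xq[rb]}{4\kappa^2}\Big),
\]
and that this function equals $\sech'Y$ at $\mathbf b=0$. By \eqref{derivs}, $\mathbf b$ and its derivatives are $O(\kappa^{-1})$. The implicit function theorem gives a fixed smooth function $\mathcal Y$, with $\mathcal Y(0)=0$, such that for small $Y$ the equation $q_x=0$ is equivalent to
\[
D:=Y-\mathcal Y(\mathbf b)=0 .
\]
For all $(x,t)$ we have $D_x=2\kappa+O(\kappa^{-1})$ and $D_t=-8\kappa^3+O(\kappa^{-1})$. So $D(\cdot,t)$ has exactly one zero, and this zero is the unique global maximum point $x_\pk(t)$. It is smooth, and
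\begin{equation}\label{speed}
\dot x_\pk=-D_t/D_x=4\kappa^2+O(1).
\end{equation}
We choose $\tilde\kappa$ so large that the above holds and $\dot x_\pk\ge4\eta_2^2+1$.

The function $q+q[rb]=2\kappa\Im(Z/\bar Z)$ is maximal exactly where $Z/\bar Z=i$, that is, where
\begin{equation}\label{star}
Y=\log\frac{\sin(\pi/4-\beta_-)}{\sin(\pi/4+\beta_+)} .
\end{equation}
With the right side of \eqref{star} as $\mathcal Y$, formula \eqref{speed} and the next subsection apply equally to $x^*$.

\subsection{Proof of (i)--(iii)}
Now fix $\kappa>\tilde\kappa$. For $0\le t<t_1$ the free soliton $x_0+4\kappa^2t$ lies at distance $d=4(\kappa^2-\eta_1^2)(t_1-t)$ to the left of the line $x=4\eta_1^2t$. Within a bounded complex distance of it, the measure of the gas has total mass $O(e^{-2\eta_1d})$. For large $d$, the Neumann series for \eqref{eq} and Cauchy's inequality therefore give
\[
D=2\kappa(x-x_0-4\kappa^2t)+O(e^{-2\eta_1d})
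\]
there. This proves (i). Taking $d$ to be a large constant, we also find $x_\pk(t_1)=4\eta_1^2t_1+O(1)$. Since $\dot x_\pk\ge4\eta_2^2+1$, the points $(x_\pk(t),t)$ considered in (ii) lie in $\mathcal S_{\varepsilon'}$ for some $\varepsilon'>0$.

Freeze $\alpha$ at such a point. Form $\mathbf b^0$ from $\Psi^0[rb]$ in the same way as $\mathbf b$, and put
\begin{equation}\label{Lambda}
\Lambda=Y^0-\Xi-\mathcal Y(\mathbf b^0).
\end{equation}
By \eqref{Psi0}, this is a function of $X$ with period $2K/\alpha$. By Proposition~\ref{prop:gas},
\[
D=2\phi(\kappa)-2\kappa x_0+\Lambda+O(t^{-1})
\]
on any disc of fixed radius about the point, and the same holds for first derivatives. Inserting this into \eqref{speed} gives (ii).

The time $T$ is that in which $X$ grows by $2K/\alpha$ along the peak. By \eqref{speed}, it is bounded above and below. During this time $D$ remains zero and $\Lambda$ returns to its initial value. As $\phi$ is linear in $(x,t)$ at frozen $\alpha$, we conclude that
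\[
\phi_x(\kappa)\big(x_\pk(t+T)-x_\pk(t)\big)+\phi_t(\kappa)\,T=O(t^{-1}).
\]
This proves (iii). \qed

\begin{remark}\label{rem:star}
In \cite[Section~6.2]{GGJMM} the leading term of $q$ is maximized along lines of constant background phase. On such lines $\beta^0$ and the leading term of $q[rb]$ are constant, so the maximum occurs where $\mathcal F=1$. This is our point $x^*$, and the corresponding $\Lambda$, explicit by \eqref{star}, is the function called $\ln\Psi$ there.

At $x^*$ we have $q_x=-\partial_xq[rb]$. Up to $O(t^{-1})$ this is the slope of an elliptic wave, and it does not tend to zero. Since $q_x=0$ at $x_\pk$ and $q_{xx}$ is bounded, $x_\pk-x^*$ is not $O(t^{-1})$. By (iii), the two points nevertheless have the same mean velocity $\bar v$.
\end{remark}

\end{document}
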